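\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Fpb}{\overline{\mathbb F}_p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fX}{\mathfrak X}
\newcommand{\eps}{\varepsilon}
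\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Ha}{Ha}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\diag}{diag}

\title[Potential lifts in partial weight one]{Potential lifts to characteristic zero for mod $p$ Galois representations of partial weight one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a totally real field in which $p\geq 7$ is unramified, and let $\rho:G_F\to\GL_2(\Fpb)$ be totally odd. Suppose that above $p$ it has crystalline lifts of a small partial weight one weight, as Diamond and Sasaki predict for representations attached to mod $p$ Hilbert modular forms of that weight. Such forms need not lift to characteristic zero. We prove that, over a totally real extension unramified at $p$, the projectivisation of $\rho$ comes from a classical cusp form with weight one at exactly the same embeddings, weight two at the others, and level at most $\Gamma_1(p)$ at $p$. The extension preserves the commutator subgroup of the image of $\rho$, so the analogue in parallel weight one is false. We find the lift as a point on a twisted quaternionic Shimura variety, and then prove that this point is modular.
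\end{abstract}

\maketitle

\section{Introduction}
Let $F$ be a totally real field and let $\rho:G_F\to\GL_2(\Fpb)$ be continuous and totally odd. One can ask that $\rho$ arise from a geometric mod $p$ Hilbert modular form, or that it arise from a form in characteristic zero. The weights for which the first should happen are described by a conjecture of Diamond and Sasaki \cite{DS,DSram}. This paper is about the second question in partial weight one, where some but not all of the components $k_\tau$ of the weight are equal to one.

Take first $F=\Q$. A mod $p$ eigenform of weight $2\leq k\leq p$ and level $N$ has the same eigenvalues as the reduction of a classical form of weight two and level $Np$. Khare and Wintenberger \cite{KW} and Gee \cite{Gee} extended this to a method for producing lifts of prescribed local type in regular weight, also over totally real fields. That method underlies the proof of the weight part of Serre's conjecture. In weight one nothing of the kind is true. Classical forms have Galois representations with finite image, whereas Buzzard \cite{Buz} found a mod $199$ form of weight one with projective image $\PGL_2(\F_{199})$. No change of level, and no base change that keeps the image large, can make it lift in parallel weight one \cite{RT}.

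Partial weight one lies between these cases. The finite image obstruction is absent, but so is the method. The expected relative dimension of the deformation ring is minus the number of weight one embeddings, and this only gets worse under base change. Classical forms without complex multiplication are hard to find, the first paritious example being due to Moy and Specter \cite{MoyS}.

Much more is known in characteristic $p$. Diamond and Sasaki predict that, for $k$ in their positive minimal cone, $\rho$ is geometrically modular of weight $(k,l)$ exactly when it has crystalline lifts of that weight above $p$. They prove cases of this for quadratic fields. Wiersema \cite{Wie} proves it in any degree for many small weights, assuming a comparison of algebraic and geometric modularity studied by Yang \cite{Yang}. Kansal, Levin and Savitt \cite{KLS} obtain the crystalline lifts whenever $1\leq k_\tau\leq p+1$, assuming local-global compatibility in regular weights. The partial weight one forms in these results are all forms mod $p$. We show that the same local condition produces forms in characteristic zero.

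\begin{theorem}[Corollary \ref{cor:small}]\label{thm:intro}
Let $p\geq7$ be unramified in $F$ and let $\rho:G_F\to\GL_2(\Fpb)$ be continuous and totally odd. Let $(k,l)$ be a weight with $1\leq k_\tau\leq p$ for all $\tau$, and with $k_\tau=1$ for some but not all $\tau$. Suppose that $\rho|_{G_{F_v}}$ has a crystalline lift of weight $(k_\tau,l_\tau)_{\tau\in\Sigma_v}$ for every $v\mid p$. Then there are a finite totally real extension $F'/F$ and a classical Hilbert cusp form $f$ over $F'$ such that
\begin{enumerate}
\item $p$ is unramified in $F'$, and $\rho(G_{F'})$ contains the commutator subgroup of $\rho(G_F)$;
\item $f$ has weight one at the embeddings extending a $\tau$ with $k_\tau=1$, and weight two at the others;
\item $f$ has level $\Gamma_1(\fn)$, where each prime above $p$ divides $\fn$ at most once;
\item $f$ lifts $\rho|_{G_{F'}}$ up to twist, in the sense of Definition \ref{def:lift}.
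\end{enumerate}
\end{theorem}

We do not assume that $\rho$ is modular, and there is no Taylor--Wiles hypothesis. The theorem is deduced from Theorem \ref{thm:main}, which allows any odd $p$ and any ramification of $p$ in $F$. When all $k_\tau$ lie in $\{1,2\}$, that theorem gives a form of level prime to $p$ and of weight exactly $k$. The extension $F'$ is not explicit, and we do not know whether one can take $F'=F$. Nor do we produce lifts with a component of the weight larger than two.

The outline of the proof is Taylor's potential modularity argument \cite{Tay}, which Boxer, Calegari, Gee and Pilloni \cite{BCGP} used in irregular weight for $\mathrm{GSp}_4$. We apply it to the Shimura variety of a quaternion algebra which is definite exactly at the weight one embeddings. The idea that points of such varieties should correspond to forms of weights one and two is not new; see \cite{Pat,DLP} for Galois representations in mixed parity. The work lies in finding local points. The variety has no cusps, and its points above $p$ have to realise a given irregular Hodge type and a given tame type without any ramified base change. We construct them by changing the $p$-divisible group of a CM abelian variety at one prime. We also need real points, and all the local points must lie on one connected component. These requirements dictate the choice of the quaternion algebra.

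\subsection*{Outline of the paper}
In Section \ref{sec:setup} we define the lifts we look for and introduce the Shimura varieties. In Section \ref{sec:mod} we prove the modularity theorem that is needed at an auxiliary prime. In Section \ref{sec:local} we construct the local points. In Section \ref{sec:main} we prove the main theorem, and finish with a lemma passing from small crystalline weights to weights one and two.

\subsection*{Notation}
Throughout, $p$ is odd and we fix embeddings of $\Qb$ into $\C$ and $\Qb_p$. We write $\Sigma$ for the set of embeddings $F\to\Qb$, and $\Sigma_v$ for those inducing a place $v\mid p$. We fix $\tau_0\in\Sigma$ and use it to view $F$ inside $\Qb$. The Galois closure of $F$ is $\tilde F$. For $J\subset\Sigma$ and $F'/F$ totally real, $k(J)$ is the weight for $F'$ which is $1$ at the embeddings extending an element of $J$ and $2$ at the others. We write $\breve F_v$ for the completion of the maximal unramified extension $F_v^{\rm ur}$. Characters of local Galois groups are identified with characters of multiplicative groups, with uniformisers corresponding to geometric Frobenius elements.

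\subsubsection*{$p$-adic Hodge theory}
As in \cite{DS}, the cyclotomic character has Hodge--Tate weight $-1$, and a crystalline lift of weight $(k,l)$ has labelled Hodge--Tate weights $\{k_\tau+l_\tau-1,l_\tau\}$. We call a mod $p$ representation \emph{tr\`es ramifi\'ee} if some twist of it is a tr\`es ramifi\'ee extension of the trivial character by the cyclotomic character.

\section{Hilbert modular forms, Shimura varieties and abelian varieties}\label{sec:setup}

\subsection{Classical forms and lifts}
For an ideal $\fn$ of $\cO_F$, let $Y_1(\fn)$ be the disjoint union, over the narrow ideal classes $\mathfrak c$, of the moduli spaces of $\mathfrak c$-polarised Hilbert--Blumenthal abelian varieties with $\mu_\fn$-level structure. Let $S_k(\fn)$ be the space of complex cusp forms of weight $k$ on $Y_1(\fn)$. These are the classical holomorphic forms for the congruence subgroups $\Gamma_1(\mathfrak c,\fn)$ of $\SL_2(F)$, and no parity condition on $k$ is needed.

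For $\fq\nmid\fn$, let $t_\fq$ be the Hecke operator of $\SL_2(F_\fq)$ whose Satake transform is the character of the adjoint representation of $\PGL_2$. On forms for $\GL_2$ it acts as $\Nm(\fq)^{-1}S_\fq^{-1}T_\fq^2-1$. The weight $k(J)$ is not paritious, so one expects only projective Galois representations \cite{Pat,DLP}. This explains the following definition.

\begin{definition}\label{def:lift}
A non-zero $f\in S_k(\fn)$ \emph{lifts $\rho$ up to twist} if, for almost all $\fq$, we have $t_\fq f=c_\fq f$, where $c_\fq\in\Qb$ is integral in $\Qb_p$ and reduces to $\tr\ad^0\rho(\Frob_\fq)$.
\end{definition}

\begin{definition}
Let $J\subset\Sigma$ and $v\mid p$. A \emph{lift of type $J$} of $\rho|_{G_{F_v}}$ is a lift to characteristic zero of some twist of $\rho|_{G_{F_v}}$ which becomes crystalline over a tamely ramified extension, and whose Hodge--Tate weights are $\{0,0\}$ at $\tau\in\Sigma_v\cap J$ and $\{0,1\}$ at $\tau\in\Sigma_v\setminus J$.
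\end{definition}

\subsection{Quaternionic Shimura varieties}\label{ss:sh}
Fix $\emptyset\neq J\subsetneq\Sigma$. If $E\subset\Qb$ contains $\tilde F$, every embedding $\sigma:E\to\Qb$ restricts to an automorphism of $\tilde F$, so $\sigma^{-1}\tau\in\Sigma$ is defined for $\tau\in\Sigma$. Let $\lambda$ be the prime of $E$ given by $\Qb\subset\Qb_p$.

\begin{lemma}\label{lem:E}
Let $K_0\subset\Q(\zeta_N)$ be an imaginary quadratic field and let $E'/\Q_p$ be finite. There are a totally real field $E$, a set $Q$ of primes of $E$ and elements $a_\tau\in E^\times$, for $\tau\in\Sigma$, such that
\begin{enumerate}
\item $E$ is an extension of even degree of $\tilde F\Q(\zeta_N)^+$, and $E_\lambda\supset E'$;
\item $Q$ is non-empty of even cardinality, and its members lie above one rational prime $q_0\neq p$ and are inert in $M=EK_0$;
\item $\sigma(a_\tau)<0$ if and only if $\sigma^{-1}\tau\in J$;
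\item $a_\tau$ has even valuation at every prime, is a square at $\lambda$, and is a non-square at each prime of $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $E_0=\tilde F\Q(\zeta_N)^+$ and choose a prime $\fq_0\nmid 2p$ of $E_0$ inert in $E_0K_0$. By weak approximation choose $a_\tau\in E_0$ which has the signs in (3), is a square at the primes above $p$, and is a non-square unit at $\fq_0$. By weak approximation and Krasner's lemma there is a totally real $E/E_0$ of even degree with three properties: $\fq_0$ splits completely; the completions above $p$ contain the Galois closure of $E'$; and all ramification indices are even above the primes where some $a_\tau$ has odd valuation. Let $Q$ consist of the primes above $\fq_0$.
\end{proof}

Fix such data, and note that $M=E(\zeta_N)$. Let $B^\tau$ be the quaternion algebra over $E$ ramified at $Q$ and at the real places $\sigma$ with $\sigma^{-1}\tau\in J$. Put $B=B^{\tau_0}$, and call $\sigma$ \emph{definite} or \emph{split} according to the behaviour of $B$. Both kinds occur. Embed $M$ in $B$ and choose a maximal order $\cO_B\supset\cO_M$.

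Let $G$ be the adjoint group over $\Q$ with $G(\Q)=B^\times/E^\times$, and let $\fX=\prod_{\sigma\text{ split}}(\C\setminus\R)$. The set of split embeddings is stable under $G_F$, so the Shimura variety
\[
\Sh(\C)=G(\Q)\backslash \fX\times G(\A_f)
\]
has a canonical model $\Sh$ over $F$, with a right action of $G(\A_f)$ \cite{Del}. Define $G^\tau$ and $\fX^\tau$ in the same way from $B^\tau$, and identify $G^\tau(\A_f)$ with $G(\A_f)$. We use two facts.
\begin{itemize}
\item[(a)] The complex points of $\Sh$ along $\tau:F\to\R$ are $G^\tau(\Q)\backslash\fX^\tau\times G(\A_f)$, compatibly with the action of $G(\A_f)$. Complex conjugation acts by $[z,g]\mapsto[\bar z,g]$. See \cite{MS1,MS2}.
\item[(b)] For a compact open subgroup $\cK'$, the geometric components of $\Sh/\cK'$ form a torsor under $C=\A_{E,f}^\times/E_+^\times(\A_{E,f}^\times)^2\Nrd(\cK')$. The group $G(\A_f)$ acts on them through $\Nrd$, and $G_F$ acts by translations \cite{Del}.
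\end{itemize}

Let $\cK=\prod_\mu\cK_\mu$, where $\cK_\mu$ is the image of $\cO_{B,\mu}^\times$ for primes $\mu\notin Q$ of $E$, and is the whole compact group $B_\mu^\times/E_\mu^\times$ for $\mu\in Q$. For $\mu\notin Q$ we identify $\cK_\mu$ with $\PGL_2(\cO_{E,\mu})$.

\begin{definition}
Let $L$ be an extension of $F$, with algebraic closure $\bar L\supset\Qb$. An \emph{$L$-point} is a pair $(x,r)$ consisting of $x\in\Sh(\bar L)$ and a continuous homomorphism $r=(r_\mu):G_L\to\cK$ such that $s(x)=x\,r(s)$ for all $s\in G_L$.
\end{definition}

\subsection{Abelian varieties}
Let $K_1\subset\Qb$ be any imaginary quadratic field such that $M_1=EK_1$ embeds in $B$. Unless we say otherwise, $K_1=K_0$. Let $V$ be $B$ viewed as a right $M_1$-vector space, with the hermitian form $\Nrd$. Its group of similitudes is $(B^\times\times M_1^\times)/E^\times$, whose quotient by $M_1^\times$ is $G$. The next lemma is a form of the usual comparison with unitary Shimura varieties \cite[\S6]{Del}.

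\begin{lemma}\label{lem:moduli}
The set $\Sh(\C)$ is in bijection with the isomorphism classes of the following data:
\begin{itemize}
\item an abelian variety $A$ up to isogeny with an action of $M_1$, such that the two extensions of $\sigma$ to $M_1$ occur in $\Lie A$ with multiplicities $(1,1)$ if $\sigma$ is split and $(2,0)$ if $\sigma$ is definite, the first extension being the identity on $K_1$;
\item the $E^\times$-multiples of a polarisation inducing complex conjugation on $M_1$;
\item an $M_1$-linear similitude $\eta$ from $V\otimes\A_f$ to the adelic Tate module $V_fA$, taken modulo $\A_{M_1,f}^\times$.
\end{itemize}
The bijection is equivariant for $G(\A_f)$ and for $\Aut(\C/FK_1)$. Points of $\Sh(\Qb)$ give abelian varieties over $\Qb$.
\end{lemma}

\begin{proof}
A hermitian plane is determined up to similitude by its quaternion algebra. For $H_1(A,\Q)$ this algebra agrees with $B$ at all places, so $H_1(A,\Q)$ is similar to $V$. The complex structure is prescribed at a definite place. At a split place it is given by a non-isotropic line, that is, by a point of $\C\setminus\R$. This gives the bijection.

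The PEL Shimura variety of $V$ maps to $\Sh$ by a morphism of canonical models over $FK_1$. At finite levels this morphism is finite, with open and closed image. The last two assertions therefore hold on the image. They hold everywhere because its $G(\A_f)$-translates cover $\Sh$.
\end{proof}

We also apply the lemma over algebraic closures of local fields and of $\breve F_v$, which are isomorphic to $\C$ over $\Qb$.

\begin{lemma}\label{lem:compat}
Let $(x,r)$ be an $L$-point, where $L$ is a number field, and let $A$ be the corresponding abelian variety.
\begin{enumerate}
\item On an open subgroup of $G_L$, the map $r$ is the projectivisation of the action on $V_fA$.
\item Each $r_\mu$ is unramified almost everywhere. It has finite image on inertia at every prime of residue characteristic different from that of $\mu$.
\item Let $\fq$ be a prime of $L$ of residue characteristic $q\neq q_0$, and let $s$ be a Frobenius element at $\fq$. There is $c\in E$ with $\tr\ad^0r_\mu(s)=c$ for all $\mu\nmid q$.
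\end{enumerate}
\end{lemma}

\begin{proof}
Both homomorphisms in (1) satisfy $s(x)=x\,r(s)$, and the stabiliser of $x$ in $G(\A_f)$ is discrete. This proves (1).

For (2) it is now enough to show that $A$ has potentially good reduction everywhere. The rational cocharacter group of the toric part of a semistable reduction is an $M_1$-vector space. If it were non-zero, every embedding of $M_1$ would occur in $\Lie A$. This fails above a definite $\sigma$.

For (3), choose $K_1$ split at $q$ and with the same completion as $K_0$ at $q_0$, so that $M_1$ embeds in $B$ and $s$ fixes $K_1$. We may take $s$ to be an arithmetic Frobenius. By Lemma \ref{lem:moduli} there is an $M_1$-linear quasi-isogeny $\beta:sA\to A$ with $\beta\circ s\circ\eta=\eta\circ r(s)$ modulo scalars. Compose the reduction of $\beta$ with the relative Frobenius of the reduction $\bar A$. We obtain an $M_1$-linear quasi-isogeny $\gamma$ of $\bar A$ which acts on the $\mu$-adic Tate module by a lift of $r_\mu(s)$. Its characteristic polynomial over $M_1$ has coefficients in $M_1$ and does not depend on $\mu$. So $c=\tr(\gamma)^2/\det(\gamma)-1$ lies in $M_1$ and equals $\tr\ad^0r_\mu(s)\in E_\mu$ for each $\mu\nmid q$. In particular $c\in E$.
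\end{proof}

\section{Partial weight one modularity}\label{sec:mod}

The theorem of this section is a variant of the one of Buzzard and Taylor \cite{BT}, which Sasaki \cite{Sas} extended to parallel weight one at a totally split prime. We replace analytic continuation by a calculation with poles, in the spirit of the doubling arguments of \cite{CG}.

Let $F\neq\Q$ be any totally real field and let $\ell\geq7$ be a prime, different from $p$, which splits completely in $F$. Write $\eps$ for the $\ell$-adic cyclotomic character. Fix $\iota:\Qb_\ell\cong\C$ and use it to identify $\Sigma$ with the set of places $w\mid\ell$.

\begin{theorem}\label{thm:mod}
Let $k\in\{1,2\}^\Sigma$. Let $\varrho:G_F\to\GL_2(\Z_\ell)$ be continuous and unramified almost everywhere, with $\eps\det\varrho$ of finite order. Suppose that
\begin{enumerate}
\item $\bar\varrho$ is induced from a CM quadratic extension in which all $w\mid\ell$ split, and is absolutely irreducible on $G_{F(\zeta_\ell)}$;
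\item for $w\mid\ell$ we have $\varrho|_{G_{F_w}}\cong\left(\begin{smallmatrix}\delta_w&*\\0&\delta'_w\end{smallmatrix}\right)$, where $\delta_w/\delta'_w=\eps^{k_w-1}$ on inertia, $\delta_w(\ell)\not\equiv\pm\delta'_w(\ell)\bmod\ell$, and $*=0$ if $k_w=1$;
\item for $u\mid p$ we have $\varrho|_{I_u}\cong\chi_u\oplus1$, with $\chi_u$ tame of finite order prime to $\ell$.
\end{enumerate}
Then there is a non-zero $f\in S_k(\fn)$ with $t_\fq f=\iota(\tr\ad^0\varrho(\Frob_\fq))f$ for almost all $\fq$. A prime $u\mid p$ divides $\fn$ at most once, and does not divide $\fn$ if $\chi_u=1$.
\end{theorem}

\begin{proof}
\emph{Step 1: $\ell$-adic eigenforms.} At each $w$ with $k_w=1$ the two characters can be ordered in either way. Fix one choice of orderings. Let $S$ be a finite set of primes containing those above $p\ell$, those where $\varrho$ ramifies, and one more, which will make the level sufficiently small. Let $R$ classify the deformations of $\bar\varrho$ which are unramified outside $S$, have determinant $\det\varrho$, have an invariant line lifting $\bar\delta_w$ at each $w\mid\ell$, and factor on $I_u$ through $\bar\varrho(I_u)$ for each $u\mid p$. The characters on the invariant lines make $R$ an algebra over $\Lambda=\Z_\ell[[\prod_{w\mid\ell}(1+\ell\Z_\ell)]]$.

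By (2), $\bar\delta_w/\bar\delta'_w$ is not $1$ or $\bar\eps^{\pm1}$. So the framed local ring at $w$ has relative dimension $5$ over $\Z_\ell$ and is formally smooth over the corresponding factor of $\Lambda$. At the other primes of $S$ the framed local rings are flat and equidimensional of relative dimension $3$. The presentation of $R$ over the local rings \cite[\S4]{KW} then shows that every irreducible component of $R$ has dimension at least $1+[F:\Q]=\dim\Lambda$.

Call a point of $\Lambda$ arithmetic if it is given by $(\eps^{m_w})_w$ with all $m_w\geq1$. Points of $R$ above it are ordinary and potentially crystalline of regular weight. By (1), $\bar\varrho$ is the reduction of a nearly ordinary CM form, and it has adequate image on $G_{F(\zeta_\ell)}$ since $\ell\geq7$. Under these conditions the ordinary deformation ring of a fixed regular weight is finite over $\Z_\ell$ (\cite[Theorem 10.2]{Tho}, applied over a CM extension), and its points come from nearly ordinary cusp forms \cite[Theorem 2.4.1]{BLGGT}. Hence $R$ is finite over $\Lambda$, each of its components dominates $\Lambda$, and these modular points are Zariski dense in $R$.

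The corresponding eigenforms have a common central character. We can take them all of one tame level $U_1(\fn)$, with $\fn$ as in the statement at $p$, and with $U_\fq$-eigenvalue zero for $\fq\in S$ prime to $p\ell$. Their $\ell$-adically normalised $q$-expansions are specialisations of a single $q$-expansion over $R^{\rm red}$. By density and compactness, the point $\varrho$ modulo $\ell^n$ factors through the image of $R$ at finitely many modular points. So the specialisation at $\varrho$ is a limit of integral linear combinations of classical cusp forms. It is therefore an $\ell$-adic cusp form, that is, a function on the Igusa tower \cite{Hida}. It has the eigenvalues of $\varrho$ away from $S$, and $U_w$-eigenvalue $\delta_w(\ell)$. Because $\delta_w/\delta'_w=\eps^{k_w-1}$ on inertia, it defines a section of $\omega^k$ over the formal ordinary locus of $Y=Y_1(\fn)_{\Z_\ell}$.

\emph{Step 2: an eigenform for $T_w$.} Let $V_w$ be the right inverse of $U_w$ which shifts $q$-expansions. Let $S_w$ be the action of the central element $\ell\in F_w^\times$, which comes from $A\mapsto A/A[w]$. It acts on our forms by $\delta_w\delta'_w(\ell)$. On the ordinary locus, the Hecke operator at $w$ is
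\begin{equation}\label{eq:T}
T_w=U_w+\ell^{k_w-1}S_wV_w.
\end{equation}
Here $\ell T_w$ is defined on all of $Y$ by the finite flat correspondence of level $\Gamma_0(w)$. The formula shows that it is divisible by $\ell$ over a dense open subset of the special fibre. So $T_w$ is defined on all of $Y$.

Put $\alpha_w=\delta_w(\ell)$ and $\beta_w=\ell^{k_w-1}\delta'_w(\ell)$. The $q$-expansions from Step 1 are multiplicative, with factor $(1-\alpha_wX)^{-1}$ at $w$. If $k_w=1$, the other ordering gives a form of the same weight which differs only in having the factor $(1-\beta_wX)^{-1}$. Since $\alpha_w-\beta_w$ is a unit, a linear combination of the two has the factor
\[
(1-\alpha_wX)^{-1}(1-\beta_wX)^{-1}.
\]
If $k_w=2$, we obtain this factor by applying the convergent series $\sum_i\beta_w^iV_w^i$. Doing this at every $w$ gives a non-zero $\ell$-adic form $f$ of weight $k$ with $T_wf=(\alpha_w+\beta_w)f$ for all $w\mid\ell$.

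\emph{Step 3: $f$ has no poles.} The complement of the ordinary locus in $\bar Y=Y_{\F_\ell}$ is the union of the divisors $Z_w$ of the partial Hasse invariants $\Ha_w$. They are smooth and have no component in common. Fix $w$ and put
\[
P_n=\bigoplus_\xi H^1_\xi(\omega^k/\ell^n),
\]
where $\xi$ runs over the generic points of $Z_w$. This is the module of principal parts along $Z_w$. The operator $T_w$ acts on it, and $P_n[\ell]\cong P_1$. Suppose that $f$ has non-zero image in some $P_n$. Multiplying by a power of $\ell$, we find a non-zero $g\in P_1$ with $T_wg=(\alpha_w+\beta_w)g$. Let $a\geq1$ be the largest order of a pole of $g$.

Let $\phi:\bar Y\to\bar Y$ be the partial Frobenius at $w$. It is finite flat of degree $\ell$, with $\phi^*Z_w=\ell Z_w$. Pulling back by $\phi$ multiplies the weight at $w$ by $\ell$ and leaves the other weights unchanged. Let $\mathcal C$ be the trace of $\phi$ on differentials of top degree, twisted by $\omega^{k-2}$ using the Kodaira--Spencer isomorphism. Comparing $q$-expansions gives
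\[
S_wV_wg=\Ha_w^{-k_w}\phi^*g,\qquad U_wg=S_w\,\mathcal C(\Ha_w^{k_w-2}g).
\]
The map $\mathcal C$ takes a pole of order $b\geq1$ to one of order at most $1+(b-1)/\ell$.

If $k_w=1$, then $S_wV_wg$ has a pole of order $\ell a+1$, while the poles of $U_wg$ have order at most $1+a/\ell$. By \eqref{eq:T}, $T_wg$ has a pole of order $\ell a+1>a$, which is a contradiction.

If $k_w=2$, then $U_wg=\alpha_wg$ with $\alpha_w$ a unit. Thus $a\leq1+(a-1)/\ell$, so $a=1$. The restriction of $\phi$ to $Z_w$ is an automorphism, and on residues $\mathcal C$ is the inverse of $\phi^*$. On $Z_w$ we have $\phi^2(A)=A/A[w]$, so $(\phi^*)^2=S_w$ on residues. It follows that $U_w^2g=S_wg$. This says that $\delta_w(\ell)\equiv\delta'_w(\ell)$, contrary to (2).

So for every $n$, the form $f$ modulo $\ell^n$ is regular in codimension one, and it extends to the Cohen--Macaulay scheme $Y_{\Z/\ell^n}$. By the Koecher principle and formal GAGA on a toroidal compactification, $f$ is an algebraic cusp form of weight $k$. Now apply $\iota$.
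\end{proof}

\section{Local points}\label{sec:local}

Let $\rho:G_F\to\GL_2(\Fpb)$ be continuous and totally odd, with projectivisation $\mathbb P\rho$. Fix $\emptyset\neq J\subsetneq\Sigma$, and suppose that for each $v\mid p$ we are given a lift $\rho_v$ of type $J$. We first specify the input to Lemma \ref{lem:E}.

Choose $e$ prime to $p$ such that each $\rho_v$ is crystalline over the extension $L_v/\breve F_v$ of degree $e$, and put $\Delta_v=\Gal(L_v/\breve F_v)$. Let $E'\supset\mu_e$ be a coefficient field for all the $\rho_v$, large enough for $\rho$ and the twists to be defined over its residue field. By \cite{Kis}, the dual of $\rho_v$ is the Tate module of a $p$-divisible group $\cG_v$ over $\cO_{L_v}$ with an action of $\cO_{E'}$. By Tate's theorem $\cG_v$ has a semilinear action of $\Delta_v$. Hence $\Delta_v$ acts $\cO_{E'}$-linearly on its special fibre $\bar\cG_v$.

After enlarging $E'$, we may assume that
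\begin{equation}\label{eq:split}
\bar\cG_v\ \text{is equivariantly isogenous to}\ \bar\cG_{v,1}\times\bar\cG_{v,2},
\end{equation}
where each factor has rank one over the coefficients, and $\Delta_v$ acts on $\bar\cG_{v,i}$ by a character $\chi_i:\Delta_v\to\mu_e$. If the two characters of $\Delta_v$ differ, this is the decomposition into eigenspaces. If they agree, it follows from the Dieudonn\'e--Manin classification after a ramified quadratic extension of $E'$.

Choose $K_0$ in which $p$ splits, and let $N$ be divisible by $2ep$ and by the discriminant of $K_0$. Apply Lemma \ref{lem:E}, use the notation of \S\ref{ss:sh}, and extend coefficients from $E'$ to $E_\lambda$. Let $T\subset G$ be the torus with $T(\Q)=M^\times/E^\times$.

Write $B=M\oplus jM$, where $jm=\bar mj$ for $m\in M$. If $z\in\fX$ is fixed by $T(\Q)$, the abelian variety at $[z,1]$ is accordingly a polarised product $A_1\times A_2$ of abelian varieties with complex multiplication by $M$. Above a definite $\sigma$, both CM types contain the extension which is the identity on $K_0$. Above a split $\sigma$ the two types are opposite, and by varying $z$ we can choose that of $A_1$ freely. Left multiplication by $t\in M^\times$ acts on the two summands by $(t,\bar t)$.

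\subsection{Real places}

\begin{lemma}\label{lem:real}
For each $\tau:F\to\R$ there is an $\R$-point $(x,r)$ such that, with $c$ denoting complex conjugation, $r_\mu(c)$ is conjugate in $\cK_\mu$ to $\diag(1,-1)$ whenever $\mu\nmid2$ and $a_\tau$ is a square at $\mu$. For every $\mu$, the element $r_\mu(c)$ commutes with a copy of $E(\sqrt{a_\tau})_\mu^\times$ in $B_\mu^\times$.
\end{lemma}

\begin{proof}
The element $a_\tau$ is a non-square wherever $B^\tau$ ramifies, so $a_\tau=b^2$ for some $b\in B^\tau$. At each split real place $b$ is projectively conjugate to $\diag(1,-1)$. So there is $z\in\fX^\tau$ with $bz=\bar z$. Since $a_\tau$ has even valuations, at each prime a scalar multiple of $b$ is a unit in a maximal order. Choose $g\in G(\A_f)$ with $g^{-1}bg\in\cK$. By (a), the point $x=[z,g]$ satisfies $c(x)=[bz,g]=x\,g^{-1}b^{-1}g$. Take $r(c)=g^{-1}b^{-1}g$.
\end{proof}

\subsection{Places above $p$}

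\begin{lemma}\label{lem:p}
For each $v\mid p$ there is a $\breve F_v$-point $(x,r)$ such that $r_\lambda$ is the projectivisation of $\rho_v$. For $\mu\nmid p$, the map $r_\mu$ is given by a homomorphism $t_v:\Delta_v\to T(\Q)$ independent of $\mu$, which is trivial if $\rho_v$ is crystalline.
\end{lemma}

\begin{proof}
Embed $\Qb$ in an algebraic closure of $\breve F_v$ over $F$. In this proof we use that embedding to view the embeddings of $E$ and $M$ as $p$-adic. If $\sigma$ induces $\lambda$, the Hodge--Tate weights of $\rho_v$ on the $\sigma$-component are those labelled by $\sigma^{-1}\tau_0\in\Sigma_v$. So $\sigma$ occurs in $\Lie\cG_v$ once if it is split, and not at all if it is definite. Put $d_i=\dim\bar\cG_{v,i}$. Then $d_1+d_2$ is the number of split $\sigma$ inducing $\lambda$.

Write $p=\fp\bar\fp$ in $K_0$, with $\bar\fp$ induced by the identity embedding. Let $\fl$ be the prime of $M$ above $\lambda$ and $\fp$, so that $M_\fl=E_\lambda$. We use this to view $\chi_1,\chi_2$ as taking values in $\cO_M^\times$. Choose $z$ fixed by $T(\Q)$ as follows. Among the split $\sigma$ inducing $\lambda$, the CM type of $A_1$ contains the extension inducing $\fl$ for exactly $d_1$ of them. For the other split $\sigma$, it contains the extension which is the identity on $K_0$. We may suppose that $\cO_M$ acts on each $A_i$.

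Let $\bar A=\bar A_1\times\bar A_2$ be the reduction over $\Fpb$. Let $\Delta_v$ act on it by $(\chi_1,\chi_2)$, which preserves the polarisation. We now lift $\bar A[p^\infty]$ to $\cO_{L_v}$ up to isogeny, together with the actions of $\cO_M$ and $\Delta_v$.
\begin{itemize}
\item The group $\bar A_i[\fl^\infty]$ has rank one over $E_\lambda$ and dimension $d_i$, so it is $E_\lambda$-linearly isogenous to $\bar\cG_{v,i}$. By \eqref{eq:split}, we may take $\cG_v$ as the lift at $\fl$.
\item At any other prime $\fm\mid\fp$, the CM type of $A_i$ depends only on whether $\sigma$ is split, so it is stable under $G_{F_v}$. Hence $\bar A_i[\fm^\infty]$ has, up to isogeny, a CM lift of this type over the ring of integers of $\breve F_v$ \cite[\S3.7]{CCO}. Take its base change to $\cO_{L_v}$, with the action of $\Delta_v$ twisted by $\chi_i$.
\item At the primes above $\bar\fp$, take the duals of these groups. They lift $\bar A[\bar\fp^\infty]$ by means of the polarisation.
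\end{itemize}
Let $\cH$ be the product of these lifts. Replace $\bar A$ by the $p$-isogenous abelian variety whose $p$-divisible group is the special fibre of $\cH$. By Serre--Tate theory, $\cH$ determines a formal abelian scheme over $\cO_{L_v}$ with an action of $\cO_M$ and a semilinear action of $\Delta_v$. A multiple of the polarisation lifts and is invariant. So the formal scheme is algebraic, and its generic fibre descends to a polarised abelian variety $A$ over $\breve F_v$ with an action of $\cO_M$. By the first paragraph, $\Lie A$ satisfies the condition of Lemma \ref{lem:moduli}.

Away from $p$, the Tate modules of $A$ are those of $A_1\times A_2$, and we use this to define $\eta$. The Galois group acts on $M\oplus jM$ through $\Delta_v$, by $(\chi_1,\chi_2)$ or by its inverse, according to convention. Since $\mu_{2e}\subset\cO_M$, this action is projectively left multiplication by roots of unity in $\cO_M$. This defines $t_v$, and its values lie in $\cK_\mu$.

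At $\mu\mid p$, let $\fm$ be the prime of $M$ above $\mu$ and $\fp$. Any isomorphism from $V\otimes_MM_\fm$ to the rational $\fm$-adic Tate module extends to a similitude at $\mu$. Choose one taking an $\cO_B$-stable lattice to the integral Tate module. The projectivised Galois action then takes values in $\cK_\mu$. At $\lambda$ it is the projectivisation of the dual of $\rho_v$, which is conjugate to that of $\rho_v$. Lemma \ref{lem:moduli} now gives $(x,r)$.
\end{proof}

\subsection{An auxiliary prime}
Let $F(\rho)$ be the splitting field of $\rho$. Choose a totally real $F_1/F$, unramified above $p$ and linearly disjoint from $F(\rho)$, whose residue fields above $p$ contain $\mu_e$.

\begin{lemma}\label{lem:l}
There is a prime $\ell\geq7$, prime to $Nq_0$ and completely split in $F_1F(\rho)$, in $M$ and in each $E(\sqrt{a_\tau})$, with the following property. Fix $\iota:\Qb_\ell\cong\C$, and let $\lambda'$ be the prime of $E$ induced by $\iota^{-1}$. For each place $w\mid\ell$ of $F_1$ there is an $F_{1,w}$-point $(x,r)$ such that
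\begin{enumerate}
\item the abelian variety at $x$ has ordinary reduction;
\item $r$ takes values in $T(\A_f)$, and $r_\lambda$ is trivial modulo $\lambda$;
\item $r_{\lambda'}$ is conjugate to $\diag(\theta_w,1)$, where $\theta_w=\eps^{k(J)_w-1}$ on inertia and $\theta_w(\ell)\not\equiv\pm1\bmod\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take any $z$ fixed by $T(\Q)$ and put $x=[z,1]$. Over a large Galois number field $L$, the Tate modules of $A_1$ and $A_2$ give $r_0:G_L\to T(\A_f)\cap\cK$ with $s(x)=x\,r_0(s)$. Enlarge $L$ so that it contains the fields in the statement and $r_0$ is trivial modulo $\lambda$. Let $\ell$ be a large prime of good reduction which splits completely in $L$. Then (1) holds because $\ell$ splits completely in $M$.

Given $w$, extend $F_1\to F_{1,w}=\Q_\ell$ to $\iota_w:\Qb\to\Qb_\ell$. The embedding $\sigma$ for which $\iota_w\sigma$ induces $\lambda'$ satisfies $\sigma^{-1}\tau_0=\iota\iota_w\tau_0$. So it is definite exactly when $k(J)_w=1$. At a prime of $M$ above $\lambda'$, the Tate modules of $A_1$ and $A_2$ are crystalline characters of $G_{F_{1,w}}$. Their weights are equal if $\sigma$ is definite and differ by one otherwise. So the restriction of $r_0$ has all the required properties, except perhaps the condition on $\theta_w(\ell)$.

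Now $\zeta_p\in\cO_M$ defines an element of $T(\Q)\cap\cK$ fixing $x$. It is trivial modulo $\lambda$, because $\lambda$ is unramified in $M$. We may therefore multiply $r_0$ by the unramified character taking Frobenius to $\zeta_p^m$. This multiplies $\theta_w(\ell)$ by $\zeta_p^{\pm2m}$. We obtain $p\geq3$ distinct values modulo $\ell$, so one of them is not $\pm1$.
\end{proof}

\section{Main result}\label{sec:main}

We use the theorem of Moret-Bailly \cite{MB} in the following form \cite[Proposition 2.1]{HSBT}.

\begin{theorem}\label{thm:MB}
Let $X$ be a smooth geometrically connected variety over a number field $L$. Let $S_1,S_2$ be disjoint finite sets of places, those in $S_2$ being finite. Suppose given non-empty open sets $\Omega_u\subset X(L_u)$ for $u\in S_1$, and suppose that $X(L_u^{\rm ur})\neq\emptyset$ for $u\in S_2$. Then $X$ has a point over a finite extension $L'/L$, split completely at $S_1$ and unramified at $S_2$, which lies in $\Omega_u$ at all places above each $u\in S_1$. One can take $L'$ linearly disjoint from any given finite extension of $L$.
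\end{theorem}

\begin{theorem}\label{thm:main}
Let $p$ be odd, let $F$ be totally real and let $\emptyset\neq J\subsetneq\Sigma$. Let $\rho:G_F\to\GL_2(\Fpb)$ be continuous and totally odd, and suppose that $\rho|_{G_{F_v}}$ has a lift $\rho_v$ of type $J$ for each $v\mid p$. Then there are a finite totally real extension $F'/F$ and a form $f\in S_{k(J)}(\fn)$ over $F'$ such that
\begin{enumerate}
\item $F'/F$ is unramified above $p$, and $\rho(G_{F'})$ contains the commutator subgroup of $\rho(G_F)$;
\item a prime above $v\mid p$ divides $\fn$ at most once, and does not divide $\fn$ if $\rho_v$ is crystalline;
\item $f$ lifts $\rho|_{G_{F'}}$ up to twist.
\end{enumerate}
\end{theorem}

Both conditions on $J$ are used. If $J=\Sigma$, the Shimura variety is zero-dimensional and the statement is false. The condition $J\neq\emptyset$ gave potentially good reduction in Lemma \ref{lem:compat}.

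\begin{proof}
We keep the notation of Section \ref{sec:local}.

\emph{Step 1: the twisted variety.} Every place of $F_1$ above $p\ell$ splits in $F_1K_0$. By the Grunwald--Wang theorem there is a character $\psi:G_{F_1K_0}\to\F_\ell^\times$ with prescribed components at these odd places. In each pair of conjugate places we make one component trivial. The other is $\bar\theta_w$ if the pair lies above $w\mid\ell$. If the pair lies above $v\mid p$, the other extends the character of inertia obtained by reducing $t_v$ modulo $\lambda'$; such an extension exists by the choice of $F_1$. The induction $\Ind\psi$ to $G_{F_1}$ is totally odd. Put
\[
\bar r=(\mathbb P\rho,\mathbb P\Ind\psi):G_{F_1}\longrightarrow\Gamma=\PGL_2(\cO_E/\lambda)\times\PGL_2(\cO_E/\lambda').
\]

Let $\cK'$ be the kernel of $\cK\to\Gamma$. Its component at $\lambda'$ is torsion-free, so $\cK'$ acts freely on $\Sh$. Let $X$ be the smooth variety over $F_1$ obtained from $\Sh/\cK'$ by twisting the Galois action to $y\mapsto s(y)\bar r(s)^{-1}$. An $L$-point $(x,r)$ with $r$ lifting $\bar r$ gives an element of $X(L)$. By freeness, every element of $X(L)$ arises in this way. After conjugation by $\cK$, Lemmas \ref{lem:real}, \ref{lem:p} and \ref{lem:l} therefore give points of $X$ at the real places of $F_1$, over $\breve F_v$ at the places above $p$, and over $\Q_\ell$ at the places above $\ell$.

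\emph{Step 2: components.} By (b), $G_{F_1}$ acts on the geometric components of $X$ through a homomorphism to $C$. Let $F_2/F_1$ be the abelian extension it cuts out. Since the local points exist, $F_2$ is totally real, unramified above $p$, and split completely above $\ell$.

We claim that each local point $(x,r)$ can be moved to any component without changing $r$. Put $P=E(\sqrt{a_\tau})$ at a real place above $\tau$, and $P=M$ in the other cases. For almost all $\mu$, the image of $r_\mu$ commutes with a copy of $P_\mu^\times$. If $g$ is a finite product of elements of these groups with $\mu\neq\lambda,\lambda'$, then $(xg,r)$ is again a local point, and its component is translated by $\Nrd(g)$. So it is enough to show that these local norms generate $C$.

A character of $C$ is a Hecke character of $E$ of order at most two. If it kills the norms from $P$ at almost all places, then it is trivial or it is the character of $P/E$. But for $\fq\in Q$ it kills $E_\fq^\times$, because $\cK'_\fq=B_\fq^\times/E_\fq^\times$. As $\fq$ does not split in $P$, the character is trivial. This proves the claim.

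\emph{Step 3: a global point.} Fix a component $X^0$ of $X$ over $F_2$. At a real place let $\Omega=X^0(\R)$. At a place above $w\mid\ell$, let $\Omega\subset X^0(\Q_\ell)$ consist of the points whose abelian variety has potentially ordinary reduction, and for which $r_{\lambda'}$ is conjugate to $\diag(\theta_w,1)$ modulo $\ell^2$. The first condition is open because $X^0$ is geometrically the image, under a finite map, of a component of a PEL moduli space. The second is open by Krasner's lemma, since it is a condition on the fibre of a finite \'etale cover. By Step 2 these sets are non-empty. Above $p$, the variety $X^0$ has a $\breve F_v$-point, and hence by smoothness a point over $F_v^{\rm ur}$.

Theorem \ref{thm:MB} gives a totally real $F'/F_2$ and an $F'$-point $(x,r)$ lifting $\bar r$ and satisfying these local conditions. The extension is unramified above $p$, split completely above $\ell$, and linearly disjoint from $F_2F(\rho)$. Since $F_2/F_1$ is abelian, (1) holds.

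\emph{Step 4: modularity.} As $\ell$ is odd, $r_{\lambda'}$ has a unique lift $\varrho:G_{F'}\to\GL_2(\Z_\ell)$ which reduces to $\Ind\psi$ and for which $\eps\det\varrho$ has order prime to $\ell$. We check the hypotheses of Theorem \ref{thm:mod} for the weight $k(J)$. By Lemma \ref{lem:compat}(2), $\varrho$ is unramified almost everywhere and $\varrho(I_u)$ is finite for $u\mid p$. Finite subgroups of $\GL_2(\Z_\ell)$ inject modulo $\ell$. So hypothesis (3) holds, with $\chi_u=1$ above $v$ if $\rho_v$ is crystalline.

Let $w\mid\ell$. By Lemma \ref{lem:compat}(1), on an open subgroup $r_{\lambda'}$ is the projectivised Tate module of an ordinary $p$-divisible group for the prime $\ell$, of height two. If $k(J)_w=1$, this group is \'etale or multiplicative. Then $r_{\lambda'}(I_w)$ is finite and trivial modulo $\ell$, so it is trivial. Modulo $\ell$, Frobenius has two eigenlines, with ratio of eigenvalues different from $\pm1$. This gives hypothesis (2) at $w$.

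If $k(J)_w=2$, the group has dimension one. There is then a unique line which an open subgroup of inertia preserves with ratio $\eps$ between the characters on the line and on the quotient. By uniqueness it is stable under $G_{F'_w}$. The resulting ratio $\delta_w/\delta'_w$ is, on inertia, $\eps$ times a character of order dividing $\ell-1$. It is also congruent to $\theta_w^{\pm1}$ modulo $\ell^2$. Wild inertia shows that the sign is $+$, and then the character of finite order is trivial. This gives hypothesis (2) here too.

Finally, $F'(\zeta_\ell)/F'$ is totally ramified above $\ell$, so $F'(\zeta_\ell)$ does not contain $K_0$. At a place $w$ with $k(J)_w=1$, the ratio of $\psi$ to its conjugate is unramified and non-trivial. It therefore stays non-trivial over $F'K_0(\zeta_\ell)$, and hypothesis (1) holds.

Theorem \ref{thm:mod} now gives $f\in S_{k(J)}(\fn)$ with $\fn$ as in (2). By Lemma \ref{lem:compat}(3) and the definition of $\lambda'$, for almost all $\fq$ its $t_\fq$-eigenvalue is an element of $E$ whose image in $E_\lambda$ is $\tr\ad^0r_\lambda(\Frob_\fq)$. Since $r_\lambda$ lifts $\mathbb P\rho$, this proves (3).
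\end{proof}

Combining the theorem with Lemma \ref{lem:type} below gives the result stated in the introduction.

\begin{corollary}\label{cor:small}
Let $p$ be odd and unramified in $F$, and let $\rho$ be continuous and totally odd. Let $(k,l)$ satisfy $1\leq k_\tau\leq p+1$ for all $\tau$, with $J=\{\tau:k_\tau=1\}$ neither empty nor $\Sigma$. Suppose that each $\rho|_{G_{F_v}}$ has a crystalline lift of weight $(k_\tau,l_\tau)_{\tau\in\Sigma_v}$ and is not tr\`es ramifi\'ee. Then the conclusion of Theorem \ref{thm:main} holds. If $p\geq7$ and all $k_\tau\leq p$, the tr\`es ramifi\'ee case does not occur.
\end{corollary}

\begin{proof}
Only the last sentence needs comment. The only Serre weight of a tr\`es ramifi\'ee representation is a twist of the Steinberg weight \cite{GLS14}. On the other hand, $\rho|_{G_{F_v}}$ has a crystalline lift of a regular weight with entries at most $p+1$, not all equal to $p+1$. For $F_v\neq\Q_p$ this follows from \cite[Theorem 1.5]{KLS}. For $F_v=\Q_p$, either the given weight is of this kind, or $\rho|_{G_{F_v}}$ is unramified up to twist and there is nothing to prove.
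\end{proof}

When $p$ splits completely we can start from a mod $p$ form, with no bound on its weight.

\begin{corollary}
Let $p$ be odd and completely split in $F$. Let $\rho$ be irreducible and geometrically modular of a weight $(k,l)$ for which $J=\{\tau:k_\tau=1\}$ is neither empty nor $\Sigma$. If no $\rho|_{G_{F_v}}$ is tr\`es ramifi\'ee, then the conclusion of Theorem \ref{thm:main} holds.
\end{corollary}

\begin{proof}
At a place in $J$ there is a crystalline lift of weight one, by the unconditional \cite[Theorem 1.3]{KLS}. Any two-dimensional mod $p$ representation of $G_{\Q_p}$ has a Serre weight, and hence a crystalline lift of some weight $(k',l')$ with $2\leq k'\leq p+1$. Apply Corollary \ref{cor:small}.
\end{proof}

\begin{example}
Let $\rho$ be Buzzard's mod $199$ representation, which is unramified at $199$. Restrict it to a totally real field $F$ of degree $d\geq2$, disjoint from its splitting field, in which $199$ splits completely. Let $J$ omit one embedding. Over an extension of $F$ on which its projective image still contains $\mathrm{PSL}_2(\F_{199})$, it lifts up to twist to a classical form with weight one at a proportion $1-1/d$ of the embeddings. The proportion $1$ is impossible by \cite{RT}.
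\end{example}

It remains to prove the local lemma. Trading small weights for tame descent data on Breuil--Kisin modules is a familiar device; see \cite{BBH} for irregular weights mod $p$. Here the lift itself has to remain irregular at $J$.

\begin{lemma}\label{lem:type}
Let $K=F_v$ be unramified over $\Q_p$. Suppose that $\rho|_{G_K}$ is not tr\`es ramifi\'ee and has a crystalline lift of weight $(k,l)$ with $1\leq k_\tau\leq p+1$. Then it has a lift of type $J=\{\tau:k_\tau=1\}$.
\end{lemma}

\begin{proof}
After twisting we may assume $l=0$. Put $n=[K:\Q_p]$, label the embeddings $\tau_i$ by $\Z/n\Z$ with $\tau_{i-1}=\tau_i^p$ on the residue field, and put $r_i=k_{\tau_i}-1$. If all $r_i=0$, the given lift has type $J$. So assume that some $r_i\geq1$.

We use Breuil--Kisin modules in a variable $y$ for the uniformiser $-p$, and let $K_\infty/K$ be the corresponding Kummer tower. Let $\cO$ be a large coefficient ring with residue field $\F$. By \cite[Theorem 4.22]{GLS14}, the reduction $\bar{\mathfrak M}=\bigoplus_i\bar{\mathfrak M}_i$ of the module of the crystalline lift has bases in which $\varphi:\bar{\mathfrak M}_{i-1}\to\bar{\mathfrak M}_i$ has matrix
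\[
X_i\diag(1,y^{r_i}),\qquad X_i\in\GL_2(\F[[y]]).
\]
If $r_i=0$, a constant change of basis of $\bar{\mathfrak M}_{i-1}$ makes $X_i\equiv1\bmod y$, and otherwise changes only $X_{i-1}$. Working backwards along each string of zeros, we arrange this for all such $i$.

Put $e=p^n-1$ and $s_i=\max(r_i-1,0)$, and define
\[
m_{i-1}=\sum_{h=0}^{n-1}s_{i+h}p^{n-1-h}.
\]
Then $0\leq m_i\leq e$ and $pm_{i-1}=es_i+m_i$. Adjoin $u$ with $u^e=y$, and multiply the second basis vector of $\bar{\mathfrak M}_i$ by $u^{-m_i}$. The matrix of $\varphi$ becomes
\begin{equation}\label{eq:matrix}
\begin{pmatrix}a&u^{e-m_i}b\\u^{m_i}c&d\end{pmatrix},\qquad a,b,c,d\in\F[[y]].
\end{equation}
Its determinant $ad-ybc$ is a unit if $r_i=0$. If $r_i\geq1$, the determinant is $y$ times a unit, and $y$ divides $d$.

Lift $a,b,c,d$ to $\cO[[y]]$. If $r_i\geq1$, we can do so with $ad-ybc$ vanishing at $y=-p$. Indeed, if $a$ is a unit, adjust the constant term of $d$. Otherwise, after adjoining $\sqrt{-p}$ to $\cO$, adjust the constant terms of $a$ and $d$ so that $a(-p)=\sqrt{-p}$ and $d(-p)=\sqrt{-p}\,b(-p)c(-p)$. These changes are trivial modulo the maximal ideal. The determinant is then $u^e+p$ times a unit.

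The lifted matrices define a Breuil--Kisin module of height at most one for $L=K((-p)^{1/e})$. The group $\Gal(L/K)$ acts on $u$ in the $i$th component by the Teichm\"uller lift $\omega_i$ of the $i$th fundamental character. Let it act on the $i$th basis by $\diag(1,\omega_i^{-m_i})$. This commutes with $\varphi$, by \eqref{eq:matrix} and the congruence $pm_{i-1}\equiv m_i\bmod e$. By the equivalence with $p$-divisible groups with tame descent data \cite{Kis,CEGS}, we obtain a representation $\rho'$ of $G_K$ over $\cO$ which is crystalline over $L$. The determinants show that its Hodge--Tate weights at $\tau_i$ are $\{0,0\}$ if $r_i=0$ and $\{0,1\}$ otherwise.

By construction, the reduction $\bar\rho'$ has \'etale $\varphi$-module $\bar{\mathfrak M}[1/y]$. So $\bar\rho'$ and $\rho$ are isomorphic on $G_{K_\infty}$. As $K_\infty/K$ is totally wildly ramified, they have the same semisimplification on $G_K$. Restriction from $H^1(G_K,\chi)$ to $H^1(G_{K_\infty},\chi)$ is injective unless $\chi$ is cyclotomic, in which case the kernel is a tr\`es ramifi\'ee line \cite[Lemma 5.4.2]{GLS15}. The dual of $\bar\rho'$ is finite flat over the tame extension $L$, so $\bar\rho'$ is not tr\`es ramifi\'ee, by Fontaine's ramification bound \cite{Fon}. Neither is $\rho|_{G_K}$. Hence $\bar\rho'\cong\rho|_{G_K}$.
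\end{proof}

\end{document}
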